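\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\lcr}{\operatorname{lcr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{Simple Drawings of $k$-Planar Graphs Need Superlinearly Many Crossings per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Superlinear Lower Bound for Simple Drawings of $k$-Planar Graphs}
\institute{}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn with at most $k$ crossings per edge, and a drawing is simple if any two edges have at most one point in common. We consider the question of whether every $k$-planar graph has a simple drawing with $O(k)$ crossings per edge, and answer it in the negative. We construct $k$-planar graphs for which every simple drawing has an edge with $\Omega\bigl(k(\log k/\log\log k)^{1/3}\bigr)$ crossings. Hence the ratio between the simple local crossing number and the local crossing number is unbounded. The two numbers were known to differ, but to our knowledge no superlinear separation was known. Our graphs have size polynomial in $k$ and become planar when one vertex is deleted. The bound still holds if adjacent edges may cross arbitrarily often.
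\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the cost of making a drawing of a graph simple. A drawing is \emph{$k$-plane} if each edge has at most $k$ crossings, and a graph with such a drawing is \emph{$k$-planar}. A drawing is \emph{simple} if adjacent edges do not cross and no two edges cross more than once. The \emph{local crossing number} $\lcr(G)$ is the least $k$ for which $G$ has a $k$-plane drawing, and the \emph{simple local crossing number} $\lcr^*(G)$ is the least $k$ for which it has a simple one. We are interested in the growth of
\[
 \lambda(k)=\max\{\lcr^*(G)\mid \lcr(G)\le k\}.
\]
This function measures what is lost when a result stated for simple $k$-plane drawings, such as those in~\cite{angelini,pachtoth}, is applied to an arbitrary $k$-planar graph.

For the total number of crossings simplicity costs nothing, because a drawing with the fewest crossings is simple~\cite{survey}. In particular, every $k$-planar graph has a simple drawing with at most $k$ crossings per edge \emph{on average}. The maximum behaves differently. Pach et al.~\cite{prtt} proved that $\lambda(k)=k$ for $k\le 3$, but Schaefer~\cite{survey,book} gave a $4$-planar graph without a simple $4$-plane drawing. His idea yields $\lambda(k)\ge k+1$ for all $k\ge4$. Schaefer asked whether $\lambda(k)$ is finite. Hoffmann et al.~\cite{hlrt} confirmed this with the bounds $\lambda(k)=O(k^{3/2}3^k)$ and $\lambda(4)\le 8$. They left the growth rate open and asked whether it is polynomial. As far as we know, even $\lambda(k)=O(k)$ has not been excluded.

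The cost of simplicity has also been studied for other crossing restrictions, with opposite outcomes. Klemz et al.~\cite{fan} showed that every fan-planar drawing can be turned into a simple fan-planar drawing. Hlin\v{e}n\'y and K\"odm\"on~\cite{mink} considered min-$k$-planar drawings, in which one of any two crossing edges has at most $k$ crossings. For each $k$ they constructed a min-$2$-planar graph with no simple min-$k$-planar drawing. Their examples rely on edges that have more than $k$ crossings from the start, so they do not separate $\lcr^*$ from $\lcr$.

~\\
\noindent{\bf Contribution and Outline.}
We prove that
\[
 \lambda(k)=\Omega\Bigl(k\Bigl(\frac{\log k}{\log\log k}\Bigr)^{1/3}\Bigr),
\]
which rules out a linear bound. We do not determine the order of growth of $\lambda$.

Section~\ref{sec:prelim} fixes the terminology, including a class of drawings in which certain wheels are uncrossed. In Section~\ref{sec:necklace} we introduce a gadget, the necklace, and show that removing its double crossings forces many cycles around one of its wheels (Lemma~\ref{lem:necklace}). In Section~\ref{sec:nested} we nest necklaces. The resulting graph has a drawing with few crossings per edge (Lemma~\ref{lem:drawing}), whereas without double crossings the forced cycles accumulate and must all cross one edge (Theorem~\ref{th:tidy}). In Section~\ref{sec:main} we drop the assumption on the wheels and derive the bound (Theorem~\ref{th:main} and Corollary~\ref{cor:main}).

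Two of our ingredients also appear in~\cite{mink}. The first is the basic obstruction: an edge that starts and ends outside a region cannot enter it without crossing its boundary twice. The second is the standard way of making an edge uncrossable by replacing it with many paths of length two. We prove what we need of both.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Drawings.}
Graphs are finite and have no loops or parallel edges. An \emph{apex graph} is one that becomes planar when a suitable vertex is deleted. In a \emph{drawing}, the vertices are distinct points of the plane and the edges are simple arcs that contain no vertex in their interior. Two edges share finitely many points, each a common endpoint or a proper crossing, and no three edges pass through the same crossing. After a homeomorphism of the plane we may assume that all edges are polylines.

A drawing is \emph{single-crossing} if any two non-adjacent edges cross at most once. Adjacent edges are unrestricted, so every simple drawing is single-crossing. We use the term $K$-plane also for non-integral $K$. Logarithms are to base $2$.

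\paragraph{Separation.}
Let $\gamma$ be a closed polyline, which may cross itself, and let $x,y$ be points not on $\gamma$. We say that $\gamma$ \emph{separates} $x$ from $y$ if its winding numbers around $x$ and $y$ differ in parity. We use two standard facts.
\begin{description}
\item[(S1)] If $\gamma$ separates $x$ from $y$, then it separates each point not on $\gamma$ from exactly one of $x$ and $y$.
\item[(S2)] Suppose that a curve from $x$ to $y$ meets $\gamma$ only in finitely many proper crossings, none of them at a self-crossing of $\gamma$. Then $\gamma$ separates $x$ from $y$ if and only if the number of these crossings is odd.
\end{description}

\paragraph{Wheel Systems.}
A \emph{wheel} consists of a cycle, its \emph{rim}, and a \emph{center} joined to each rim vertex by a \emph{spoke}. A \emph{wheel system} is a graph with a family of vertex-disjoint wheels as subgraphs. The edges outside the wheels are \emph{light}. We require that each rim vertex is incident to exactly one light edge and that no center is incident to any. A drawing of a wheel system is \emph{tidy} if
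\begin{description}
\item[(T1)] no edge of a wheel is crossed,
\item[(T2)] the light edges incident to a wheel lie on the side of its rim that does not contain its center, and
\item[(T3)] the drawing is single-crossing.
\end{description}
When we speak of separation, a wheel stands for its center. None of the cycles to which we apply this term contains a center.

\section{Necklaces}\label{sec:necklace}

Throughout this section and the next, $t\ge2$ and $a\ge1$ are integers and
\[
 K=t^3a/4 .
\]
A \emph{necklace} at a wheel $W$ of a wheel system consists of $2t-1$ further wheels, its \emph{children}, and $2t+1$ sets of light edges, its \emph{bundles}; see Figure~\ref{fig:necklace}. The children are the \emph{pendants} $P_1,\dots,P_t$ and the \emph{beads} $B_1,\dots,B_{t-1}$. Writing $B_0=B_t=W$, the bundles are:
\begin{itemize}
\item for $1\le j\le t$, the \emph{hanger} $L_j$, with $t^2a$ edges between $W$ and $P_j$;
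\item for $1\le j\le t$, the \emph{chain bundle} $C_j$, with $ta$ edges between $B_{j-1}$ and $B_j$;
\item the \emph{fence} $F$, with $a$ edges that have both endpoints on $W$.
\end{itemize}
The endpoints of these edges on $W$ form a path of the rim, the \emph{base} of the necklace. Along the base we meet first the endpoints of $C_1$, then one endpoint of each edge of $F$, then the endpoints of $L_1,\dots,L_t$, then the remaining endpoints of $F$, and finally those of $C_t$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.68]
\filldraw[fill=black!15] (-1,0) rectangle (13,0.9);
\node at (6,0.45) {$W$};
\draw[blue,line width=1.6pt] (0,0)--(0,-2)--(12,-2)--(12,0);
\foreach \j/\x in {1/2,2/6,3/10}{
  \draw[line width=3pt] (\x,0)--(\x,-2.5);
  \node at (\x+0.5,-0.5) {\scriptsize $L_{\j}$};
  \filldraw[fill=black!15] (\x-0.5,-3.5) rectangle (\x+0.5,-2.5);
  \node at (\x,-3) {\scriptsize $P_{\j}$};
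  \draw[dotted] (\x-0.5,-4.5) rectangle (\x+0.5,-3.5);
  \draw[dashed,->] (\x+0.35,-3.5)--(\x+0.35,-6.1);}
\foreach \j/\x in {1/4,2/8}{
  \filldraw[fill=black!15] (\x-0.5,-2.5) rectangle (\x+0.5,-1.5);
  \node at (\x,-2) {\scriptsize $B_{\j}$};
  \draw[dotted] (\x-0.5,-3.5) rectangle (\x+0.5,-2.5);
  \draw[dashed,->] (\x+0.35,-2.5)--(\x+0.35,-6.1);}
\draw[red,thick] (1,0)--(1,-5)--(3,-5)--(3,-1)--(5,-1)--(5,-5)--(7,-5)
  --(7,-1)--(9,-1)--(9,-5)--(11,-5)--(11,0);
\node[red] at (0.6,-4.2) {$F$};
\node[blue] at (-0.55,-1.2) {$C_1$};
\node[blue] at (12.6,-1.2) {$C_3$};
\end{tikzpicture}
\caption{A necklace for $t=3$. Gray boxes are wheels and solid curves are bundles. The dotted cellars and the dashed tethers are introduced in Section~\ref{sec:construction}.}
\label{fig:necklace}
\end{figure}

A necklace has two kinds of \emph{cycles}. For $f\in F$, the \emph{fence cycle} $\gamma_f$ consists of $f$ and the part of the base between its endpoints. For the second kind, number the edges of each chain bundle from $1$ to $ta$. The $i$-th \emph{chain cycle} consists of the $i$-th edges of $C_1,\dots,C_t$, joined by a rim path in each bead and closed by a part of the base. Thus there are $a$ fence cycles and $ta$ chain cycles. Each has at most $t$ light edges, and no two share a light edge. Note also that every hanger and every chain bundle has at least $ta$ edges.

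\begin{lemma}\label{lem:parity}
Let $\gamma$ be a cycle of a necklace at $W$, and let $\ell\in L_j$. In a tidy drawing, $\gamma$ separates $P_j$ from $W$ if and only if $\ell$ crosses the light edges of $\gamma$ an even number of times.
\end{lemma}
\begin{proof}
Let $r$ be the endpoint of $\ell$ on $W$. Extend $\ell$ by a spoke at each end to a curve between the centers of $W$ and $P_j$. The cycle $\gamma$ contains both rim edges at $r$, so by (T2) the curve crosses $\gamma$ at $r$. Since $\gamma$ has no vertex in $P_j$, by (T1) all other common points are crossings of $\ell$ with light edges of $\gamma$. Now apply (S2). \qed
\end{proof}

In Figure~\ref{fig:necklace} each fence edge crosses each chain edge twice. A fence edge could avoid this by passing above the pendants, but it can afford to cross only a few hangers. So either the chain passes below a pendant or the fence passes below a bead. The next lemma makes this precise for all tidy drawings.

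\begin{lemma}\label{lem:necklace}
In a $K$-plane tidy drawing, every necklace at a wheel $W$ has
\begin{enumerate}
\item[(a)] a pendant that is separated from $W$ by all $ta$ chain cycles, or
\item[(b)] a bead that is separated from $W$ by at least $3a/8$ fence cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
The light edges of the necklace are pairwise non-adjacent, so any two of them cross at most once. By Lemma~\ref{lem:parity}, a fence edge therefore crosses either all edges of a given hanger or none. Hence it crosses at most $K/(t^2a)=t/4$ of the $t$ hangers. By averaging, some hanger $L_j$ is crossed by at most $a/4$ fence edges. Fix $\ell\in L_j$ and let $F'$ be the set of fence edges that do not cross $\ell$. Then $|F'|\ge 3a/4$.

If $\ell$ crosses no edge of $C_1\cup\dots\cup C_t$, then $P_j$ satisfies (a) by Lemma~\ref{lem:parity}.

Otherwise, let $h$ be such an edge, crossing $\ell$ at a point $x$. Consider any $f\in F'$. The curve from the center of $W$ along a spoke and then along $\ell$ to $x$ crosses $\gamma_f$ exactly once, namely on the rim of $W$. So $\gamma_f$ separates $x$ from $W$.

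By the order of the base, $h$ has no endpoint on $\gamma_f$. By (T1) and (T3), it crosses $\gamma_f$ at most once. Thus one of the two parts into which $x$ divides $h$ is disjoint from $\gamma_f$. Extended by a spoke, this part leads from $x$ to the center of a wheel $X$ without meeting $\gamma_f$. It follows that $\gamma_f$ separates $X$ from $W$. In particular $X\ne W$, so $X$ is a bead that contains an endpoint of $h$.

There are at most two such beads, and $h$ does not depend on $f$. One of them therefore occurs for at least half of the edges of $F'$, and it satisfies (b). \qed
\end{proof}

\section{Nested necklaces}\label{sec:nested}

A single necklace yields at most $ta$ separating cycles, too few to exceed $K$. In this section we attach further necklaces to its children and collect separating cycles along a sequence of wheels. In the drawing that we construct, a step to a bead is free and a step to a pendant costs $a$ crossings. In a tidy drawing, Lemma~\ref{lem:necklace} gives $3a/8$ cycles for the former and $ta$ for the latter. This difference is the source of the lower bound.

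\subsection{The graph and its drawing}\label{sec:construction}

From now on assume that $a\ge t^{8t^3}$, and set $N=t^6$. We define a wheel system $H=H(t,a)$ in which each wheel $X$ has a \emph{rank} $\rk(X)$. Start with a \emph{root} wheel of rank $0$. Each wheel $W$ with $\rk(W)<t^3$ receives $N$ necklaces, with disjoint bases and with new wheels as children. Their beads have rank $\rk(W)+1$ and their pendants have rank $\rk(W)+t$. Wheels of rank at least $t^3$ receive no necklaces. Finally, add a vertex $o$ and join it to each wheel by one light edge, the \emph{tether} of that wheel.

This leaves some freedom in the order of the rim vertices and in how the edges of a bundle match up their endpoints. The lower bound holds for every choice, and we fix the one given by the drawing in Lemma~\ref{lem:drawing}.

The wheels form a rooted tree of depth at most $t^3$, in which each wheel has at most $(2t-1)t^6<t^8$ children. Consequently,
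\begin{equation}\label{eq:wheels}
 \text{$H$ has at most $t^{8t^3}\le a$ wheels.}
\end{equation}
If a path from the root in this tree contains $p\geq 1$ pendants, then the parent of the last one has rank at least $(p-1)t$ and less than $t^3$. Thus
\begin{equation}\label{eq:pendants}
 \text{a path from the root contains at most $t^2$ pendants.}
\end{equation}

\begin{lemma}\label{lem:drawing}
The graph $H$ has a $3t^2a$-plane drawing in which the wheels are uncrossed, adjacent edges do not cross, and any two edges cross at most twice. Moreover, $H-o$ is planar.
\end{lemma}
\begin{proof}
Each wheel is drawn in an axis-parallel rectangle, its \emph{box}, with the rim on the boundary and straight spokes to the midpoint. The congruent rectangle directly below the box is the \emph{cellar} of the wheel. We describe each bundle by one curve and draw its edges as disjoint parallel copies close to that curve.

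We first give a template for a necklace at $W$, shown in Figure~\ref{fig:necklace}. It occupies $[-1,4t+1]\times[-8,0]$, and its top side lies on the bottom side of the box of $W$.
\begin{itemize}
\item The box of $P_j$ is the unit square centered at $(4j-2,-3)$. The box of the bead $B_i$ is the unit square centered at $(4i,-2)$.
\item The hanger $L_j$ runs vertically from $(4j-2,0)$ to the box of $P_j$.
\item The bundles $C_1,\dots,C_t$ are the $t$ parts of the polyline through $(0,0)$, $(0,-2)$, $(4t,-2)$, $(4t,0)$ that lie outside the boxes of the beads.
\item The fence runs from $(1,0)$ to $(4t-1,0)$. It has height $-5$ over each interval $[4j-3,4j-1]$, $1\le j\le t$, and height $-1$ over each interval $[4i-1,4i+1]$, $1\le i<t$. Its other segments are vertical.
\end{itemize}
No bundle enters the cellar of a child. Vertically below the cellar of a bead the template is empty. Vertically below the cellar of a pendant it contains one horizontal piece of the fence and nothing else.

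Now start with any box for the root and proceed down the tree. For a wheel with necklaces, divide its cellar into $N+1$ columns and scale a copy of the template into each of the first $N$. Its tether starts at the top of the last column, in the middle. The tether of a wheel without necklaces starts in the middle of the bottom side of its box. All tethers run vertically down to a horizontal line below the cellar of the root, and from there straight to $o$, which lies below that line.

A tether meets no box other than its own, and two tethers meet only in $o$. For each pendant on the path from the root to a wheel $X$, including $X$ itself, the tether of $X$ crosses the fence of that pendant's necklace once. It crosses nothing else. By (\ref{eq:wheels}) and (\ref{eq:pendants}), the number of crossings is therefore
\begin{itemize}
\item at most $t^2a$ on a tether;
\item $ta$ on an edge of $L_j$, all of them with $C_j$;
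\item $t^2a+2a$ on an edge of $C_j$, which crosses $L_j$ once and the fence twice;
\item at most $2t\cdot ta+a$ on a fence edge, which crosses each of the $t$ chain bundles of its necklace twice and each tether at most once.
\end{itemize}
All these numbers are at most $3t^2a$, and the drawing has the other stated properties.

For the last claim, omit the tethers. In the template, lower the beads, their cellars and the horizontal part of the chain by $4$. The chain then runs at height $-6$, below the fence, and no crossing remains. \qed
\end{proof}

\subsection{Accumulating separating cycles}\label{sec:count}

Suppose that $H$ has a $K$-plane tidy drawing, and fix one. We assign a set of cycles $\Z(X)$ to each wheel $X$. For the root this set is empty. If $Y$ is a child in a necklace at $W$, then $\Z(Y)$ consists of $\Z(W)$ together with
\begin{itemize}
\item the chain cycles of this necklace, if $Y$ is a pendant;
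\item the fence cycles of this necklace, if $Y$ is a bead.
\end{itemize}
No two cycles of $\Z(X)$ share a light edge, and none contains a vertex of $X$ or of a descendant of $X$. Let $\Phi(X)$ be the number of cycles in $\Z(X)$ that separate $X$ from $o$.

\begin{lemma}\label{lem:tether}
Every wheel $X$ satisfies $\Phi(X)\le K$. Likewise, among the cycles of all necklaces at $X$, at most $K$ separate $X$ from $o$.
\end{lemma}
\begin{proof}
The tether of $X$, extended by a spoke, joins the center of $X$ to $o$. None of the cycles in question contains an endpoint of this tether. By (S2) and (T1), each of them that separates $X$ from $o$ has a light edge that crosses the tether. Different cycles give different edges, and the tether has at most $K$ crossings. \qed
\end{proof}

A cycle counted by $\Phi(W)$ might pass between $W$ and a child $Y$, and then it is not counted by $\Phi(Y)$. The purpose of having $N$ necklaces at $W$ is that no cycle can afford to do this in many of them.

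\begin{lemma}\label{lem:step}
Every wheel $W$ with $\rk(W)<t^3$ has a child $Y$ with
\[
 \Phi(Y)>\Phi(W)+\bigl(\rk(Y)-\rk(W)\bigr)\frac a4 .
\]
\end{lemma}
\begin{proof}
Call a cycle $\gamma$ \emph{bad} for a necklace $\nu$ at $W$ if
\begin{enumerate}
\item[(i)] $\gamma\in\Z(W)$, and $\gamma$ separates $W$ both from $o$ and from some child of $\nu$; or
\item[(ii)] $\gamma$ is a cycle of $\nu$, and $\gamma$ separates $W$ from $o$.
\end{enumerate}
We count the pairs $(\gamma,\nu)$ with $\gamma$ bad for $\nu$. By Lemma~\ref{lem:tether}, there are at most $K$ pairs of type (ii).

Let $(\gamma,\nu)$ be of type (i). The hangers and chain bundles of $\nu$ connect $W$ to all children of $\nu$. By (S1), one of these bundles joins two wheels that $\gamma$ separates. Both wheels are disjoint from $\gamma$, so by (S2) each of the at least $ta$ edges of this bundle crosses $\gamma$. The cycle $\gamma$ has at most $t$ light edges and hence at most $tK$ crossings. Since different necklaces have disjoint bundles, $\gamma$ is bad for at most $tK/(ta)=K/a$ necklaces. Only $\Phi(W)\le K$ cycles can occur in (i), so there are at most $K^2/a$ pairs of this type.

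It follows that there is a necklace $\nu$ at $W$ for which the number of bad cycles is at most
\[
 \frac{K^2/a+K}{N}=\frac a{16}+\frac a{4t^3}<\frac a8 .
\]
Let $Y$ be the child of $\nu$ given by Lemma~\ref{lem:necklace}. Let $s$ be the number of cycles in $\Z(Y)\setminus\Z(W)$ that separate $Y$ from $W$. Then $s=ta$ if $Y$ is a pendant, and $s\ge 3a/8$ if $Y$ is a bead.

If one of these $s$ cycles is not bad for $\nu$, then it separates $W$ from $Y$ but not from $o$. If a cycle counted by $\Phi(W)$ is not bad for $\nu$, then it separates $W$ from $o$ but not from $Y$. In both cases the cycle belongs to $\Z(Y)$, and by (S1) it separates $Y$ from $o$. Therefore
\[
 \Phi(Y)>\Phi(W)+s-\frac a8 .
\]
For a bead we have $s-a/8\ge a/4$, and the rank grows by $1$. For a pendant we have $s-a/8\ge ta/4$, and the rank grows by $t$. \qed
\end{proof}

Together, Lemmas~\ref{lem:tether} and~\ref{lem:step} show that the drawing we fixed cannot exist.

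\begin{theorem}\label{th:tidy}
The wheel system $H(t,a)$ has no $K$-plane tidy drawing.
\end{theorem}
\begin{proof}
Assume that it has one. Starting at the root, where both $\Phi$ and the rank are $0$, apply Lemma~\ref{lem:step} repeatedly until a wheel $X$ with $\rk(X)\ge t^3$ is reached. Adding up the inequalities gives $\Phi(X)>\rk(X)\,a/4\ge K$. This contradicts Lemma~\ref{lem:tether}. \qed
\end{proof}

\section{Simple drawings of $k$-planar graphs}\label{sec:main}

It remains to enforce conditions (T1) and (T2). Let $m$ be the number of edges of $H=H(t,a)$. We obtain the graph $G(t,a)$ from $H$ by replacing each edge of each wheel with $M=t^3am=4Km$ internally disjoint paths of length two.

\begin{lemma}\label{lem:clean}
If $G(t,a)$ has a $K$-plane single-crossing drawing, then $H$ has a $K$-plane tidy drawing.
\end{lemma}
\begin{proof}
We go through the wheel edges of $H$ and select one of the $M$ paths for each. At any time, the light edges and the paths selected so far comprise at most $2m$ edges. These have at most $2Km<M$ crossings in total, so we can select the next path so that it crosses none of them.

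The two edges of a selected path may cross each other, but their union contains a simple arc between the ends of the path. We draw the wheel edge as this arc, keep the light edges and the vertices of $H$, and discard the rest. The result is a $K$-plane drawing of $H$ that satisfies (T1) and (T3).

To verify (T2), consider a wheel $W$. Its drawing is plane. The spokes cut the side of the rim that contains the center into triangular faces, each incident to just two rim vertices, and these are consecutive. The other side of the rim is a single face $R$. By (T1), the interior of each light edge lies in one face of $W$.

The graph $H-W$ is connected, since each remaining wheel is tethered to $o$. Hence it lies in one face of $W$, together with all edges between $W$ and $H-W$. These edges end in at least three different rim vertices of $W$, so that face is $R$. Every other light edge incident to $W$ is a fence edge of a necklace at $W$. Its endpoints are not consecutive on the rim, so it also lies in $R$. \qed
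\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
For all integers $t\ge2$ and $k\ge t^{9t^3}$ there is an apex graph $G$ with $O(k^6)$ vertices such that
\begin{enumerate}
\item $G$ has a $k$-plane drawing in which adjacent edges do not cross and any two edges cross at most twice, and
\item every single-crossing drawing of $G$, and thus every simple drawing, has an edge with more than $tk/24$ crossings.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $a=\lfloor k/(3t^2)\rfloor$. Since $3t^2\le t^{t^3}$, we have $a\ge t^{8t^3}$, as required in Section~\ref{sec:construction}. We also have $k/2\le 3t^2a\le k$. Let $G=G(t,a)$.

In the drawings of Lemma~\ref{lem:drawing} the wheel edges are uncrossed, so the paths that replace them can be drawn close to them without crossings. This proves the first property and shows that $G-o$ is planar.

By Lemma~\ref{lem:clean} and Theorem~\ref{th:tidy}, every single-crossing drawing of $G$ has an edge with more than $K=t^3a/4\ge tk/24$ crossings. This is the second property.

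For the size of $G$, note that a necklace has $(t^3+t^2+1)a$ light edges. By (\ref{eq:wheels}), $H$ has $O(t^9a^2)$ light edges, and it has at most four times as many wheel edges. So $m=O(t^9a^2)$, and $G$ has $O(Mm)=O(t^{21}a^5)$ vertices. This is $O(k^6)$ because $t^{21}\le a\le k$. \qed
\end{proof}

Choosing $t$ as a function of $k$ gives the bound announced in the introduction.

\begin{corollary}\label{cor:main}
We have $\lambda(k)=\Omega\bigl(k(\log k/\log\log k)^{1/3}\bigr)$. Moreover, for all sufficiently large $n$ there is an $n$-vertex apex graph $G$ with
\[
 \frac{\lcr^*(G)}{\lcr(G)}=\Omega\Bigl(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/3}\Bigr).
\]
\end{corollary}
\begin{proof}
Let $t=\lfloor(\log k/(3\log\log k))^{1/3}\rfloor$. For large $k$ we have $t\ge2$ and $\log t\le\frac13\log\log k$, and hence $9t^3\log t\le\log k$. Theorem~\ref{th:main} yields an apex graph $G$ with $\lcr(G)\le k$ and $\lcr^*(G)>tk/24$, which proves the first statement. This graph is not planar, so $\lcr(G)\ge1$. For the second statement, take $k=\lfloor n^{1/7}\rfloor$ and add isolated vertices until there are $n$. \qed
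\end{proof}

\section{Conclusion}\label{sec:conclusion}

The simple local crossing number is not bounded by any linear function of the local crossing number. This holds already for apex graphs, and already when the only defect of the given drawing is that some non-adjacent edges cross twice.

Our lower bound is far from the upper bound of Hoffmann et al.~\cite{hlrt}, and it does not answer their question about a polynomial bound. The exponent $1/3$ comes from the depth of the construction. We need $t^3$ levels to gain a factor of order $t$, and the number of tethers, which is exponential in the depth, has to stay below $k$. It would be interesting to know whether this exponent can be increased.

Lemma~\ref{lem:necklace} depends on a chain edge crossing a fence edge at most once, and the drawing in Theorem~\ref{th:main} shows that a second crossing removes the obstruction. This suggests one more question: does every $k$-planar graph have an $O(k)$-plane drawing in which any two edges cross at most twice?

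\end{document}
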